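\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\sqrt{A}}
\newcommand{\Aa}{A^{\frac{\alpha}{2}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Optimal estimates for the fractional Dirichlet semigroup\\
and for spectral multipliers on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the best constant in the smoothing
estimates for $e^{-zA^{\alpha/2}}$ in Besov spaces, where $A$ is the Dirichlet
Laplacian on an arbitrary open set of $\R^d$, $d\ge2$. The result is uniform in
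the complex time $z$ and in large orders $\alpha$. It follows from a two-sided
estimate for general spectral multipliers at the critical smoothness. We also
obtain the endpoint of the H\"ormander theorem in $L^p$, and show that a
multiplier is of restricted weak type $(p,p)$ on all open sets if and only if it
satisfies a scale invariant H\"older--Zygmund condition of order $d|1/p-1/2|$.
\end{abstract}

\section{Introduction}

Throughout this paper $d\ge2$, $\Omega$ is an open subset of $\R^d$, and
$A=A_\Omega$ is the self-adjoint operator $-\Delta$ in $L^2(\Omega)$ with form
domain $H^1_0(\Omega)$. Functions of $A$ are defined by the spectral theorem.
Iwabuchi \cite{Iw} proved smoothing and maximal regularity estimates for
$e^{-t\Aa}$, $t>0$, in the Besov spaces generated by $A$. Our aim is to find the
optimal form of these estimates among all open sets, and the regularity that a
symbol needs in order to take the place of $e^{-t\lambda^\alpha}$.

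We begin with the function spaces. Fix a non-negative
$\phi_0\in C_0^\infty(\R)$ supported in $[1/2,2]$ such that the functions
$\phi_j=\phi_0(2^{-j}\cdot)$, $j\in\Z$, add up to $1$ on $(0,\infty)$. Put
$\Phi_j=\phi_{j-1}+\phi_j+\phi_{j+1}$.

\medskip\noindent{\bf Definition. }{\it
{\rm (i) (\cite{IMT})} For $s\in\R$ and $1\le p,q\le\infty$, the space
$\dot B^s_{p,q}(A)$ consists of the elements $f$ of the distribution space
$\mathcal Z_0'(\Omega)$ of {\rm\cite{IMT,Iw}} for which
\[
\|f\|_{\dot B^s_{p,q}}
=\big\|\{2^{sj}\|\phi_j(\sA)f\|_{L^p}\}_{j\in\Z}\big\|_{\ell^q}<\infty .
\]
{\rm (ii)} Let $P_k$, $k\ge1$, be the Fourier multiplier on $\R$ with symbol
$\phi_k(|\cdot|)$, and let $P_0=I-\sum_{k\ge1}P_k$. For $\sigma>0$ and
$1\le r\le\infty$, we write $\Lambda^\sigma_r$ for $B^\sigma_{\infty,r}(\R)$,
with the norm
\[
\|F\|_{\Lambda^\sigma_r}
=\big\|\{2^{\sigma k}\|P_kF\|_{L^\infty}\}_{k\ge0}\big\|_{\ell^r}.
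\]
For $\sigma=0$ we set $\Lambda^0_r=L^\infty(\R)$.}

\medskip
Thus $\Lambda^\sigma_\infty$ is the H\"older--Zygmund class. Given
$1\le p_1\le p_2\le\infty$, $1\le q_1,q_2\le\infty$ and $s_1,s_2\in\R$, we put
\begin{equation}\label{indices}
\begin{gathered}
\nu=d\Big(\frac1{p_1}-\frac1{p_2}\Big),\qquad \beta=\nu+s_2-s_1,\qquad
\frac1\rho=\max\Big\{0,\frac1{q_2}-\frac1{q_1}\Big\},\\
\frac1{p_*}=\max\Big\{\frac12,\frac1{p_2},1-\frac1{p_1}\Big\},\qquad
\sigma=d\Big(\frac1{p_*}-\frac12\Big).
\end{gathered}
\end{equation}
If $p_1=p_2=p$, then $\sigma=d|1/p-1/2|$. The symbol $\sup_\Omega$ denotes the
supremum over all open subsets of $\R^d$.

\medskip
We first consider the semigroup. Theorem 1.1 of \cite{Iw} bounds the norm of
$e^{-t\Aa}$ from $\dot B^{s_1}_{p_1,q_1}(A)$ to $\dot B^{s_2}_{p_2,q_2}(A)$ by
$C_\alpha t^{-\beta/\alpha}$ when $s_2\ge s_1$ and $\beta>0$, and also when the
two spaces coincide. The next theorem identifies the constant and covers the
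whole right half-plane.

\begin{thm}\label{thm:semi}
Let $\alpha\ge\alpha_0>0$, $\re z>0$ and $K=\alpha|z|/\re z$. With the indices
\eqref{indices}, assume that
\begin{equation}\label{adm}
\beta>0,\qquad\text{or}\qquad \beta=0\ \text{ and }\ q_1\le q_2 .
\end{equation}
Then
\begin{equation}\label{semi}
\sup_\Omega\big\|e^{-z\Aa}\big\|_{\dot B^{s_1}_{p_1,q_1}\to\dot B^{s_2}_{p_2,q_2}}
\simeq K^\sigma(\re z)^{-\frac\beta\alpha},
\end{equation}
with constants depending only on $d$, $\alpha_0$, $\phi_0$ and the indices.
If \eqref{adm} fails, the supremum is infinite.
\end{thm}

\noindent{\bf Remark. }
For real $t$, the best constant $C_\alpha$ is therefore of order
$\alpha^\sigma$ as $\alpha\to\infty$. For fixed $\alpha$ and $p_1=p_2$, an upper
bound with this power of $|z|/\re z$ is familiar from the study of
Schr\"odinger groups and related flows \cite{CCO,DN,BDN,BDDM}, and we do not
claim it as new. The lower bound cannot in general be read off from
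$\Omega=\R^d$. For instance, the Poisson semigroup in $L^1(\R^d)$ grows like
$(|z|/\re z)^{(d-1)/2}$, while \eqref{semi} gives the power $d/2$.

\medskip
We turn to general symbols. For a continuous function $m$ on $(0,\infty)$, put
\[
m_j(\lambda)=\phi_0(\lambda)\,m(2^j\lambda),\qquad
m(\sA)f=\sum_{j\in\Z}(m\Phi_j)(\sA)\,\phi_j(\sA)f .
\]
The proofs in \cite{Iw} rest on a multiplier lemma in $H^s(\R)$ with
$s>(d+1)/2$. For operators with Gaussian bounds, Duong, Ouhabaz and Sikora
\cite{DOS} require $\sup_j\|m_j\|_{W^{s,\infty}}<\infty$ for some $s>d/2$. For a
given $L^p$, the order $s>d|1/p-1/2|$ is enough (see \cite{COSY}), and Bui and
Duong \cite{BD} treated Besov spaces over doubling spaces with $s>d/2$. These
conditions are all strict inequalities. We reach the critical order and prove
that it is necessary.

\begin{thm}\label{thm:besov}
With the indices \eqref{indices}, there exists $C>0$ such that
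\begin{equation}\label{besov}
\begin{split}
C^{-1}\big\|\{2^{\beta j}\|m_j\|_{\Lambda^\sigma_\infty}\}_j\big\|_{\ell^\rho}
&\le\sup_\Omega\|m(\sA)\|_{\dot B^{s_1}_{p_1,q_1}\to\dot B^{s_2}_{p_2,q_2}}\\
&\le C\big\|\{2^{\beta j}\|m_j\|_{\Lambda^\sigma_{p_*}}\}_j\big\|_{\ell^\rho}
\end{split}
\end{equation}
for every continuous $m$. If $\sigma>0$, the second inequality is false with
$\Lambda^\sigma_r$, $r>p_*$, in place of $\Lambda^\sigma_{p_*}$.
\end{thm}

The corresponding question in $L^p$ requires a summation over frequencies.
Endpoint theorems with Besov conditions are known for radial multipliers on
$\R^d$ \cite{LRS} and on compact manifolds \cite{Kim}. They use restriction or
spectral cluster estimates, which are not available on an arbitrary open set.
For abstract operators, a weak type endpoint for Bochner--Riesz means is proved
in \cite{COSY}. On open sets we have the following result, and its dual for
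$p>2$.

\begin{thm}\label{thm:Lp}
Let $1<p<2$, $\sigma=d(1/p-1/2)$, and let $m$ be bounded and continuous.\\
{\rm (i)} We have
\[
\sup_\Omega\|m(\sA)\|_{L^p\to L^p}\le C\sup_j\|m_j\|_{\Lambda^\sigma_p},
\]
and this is false with $\Lambda^\sigma_r$, $r>p$, in place of
$\Lambda^\sigma_p$.\\
{\rm (ii)} We have
\[
\sup_\Omega\|m(\sA)\|_{L^{p,1}\to L^{p,\infty}}
\simeq\sup_j\|m_j\|_{\Lambda^\sigma_\infty}.
\]
\end{thm}

\noindent{\bf Remark. }
(a) If one of the suprema over $\Omega$ is infinite, the operator is unbounded
on a single open set. Indeed, the lower bounds are proved with bounded sets, and
one can take a disjoint union of translates of them.

(b) Consequently, the order $d/2$ in \cite{DOS} and the order $(d+1)/2$ in the
lemma of \cite{Iw} cannot be lowered, even for the Dirichlet Laplacian. Also,
$(1-A)_+^\delta$ is unbounded in $L^p$ of some open set whenever
$0<\delta<d|1/p-1/2|$. In the Bochner--Riesz conjecture on $\R^d$ the critical
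order is $\max\{d|1/p-1/2|-1/2,0\}$.

(c) Part (ii) is a necessary and sufficient condition. For the strong type with
$\sigma>0$, our necessary condition and our sufficient condition differ in the
last index of $\Lambda^\sigma_r$. The sufficient one is optimal in this scale,
but we do not obtain an exact description of the strong type multipliers.

\medskip
Our final theorem concerns maximal regularity for
$\partial_tu+e^{i\theta}\Aa u=f$. The case $\theta=0$ is Theorem 1.4 of
\cite{Iw}.

\begin{thm}\label{thm:max}
Let $\alpha>0$, $|\theta|<\pi/2$, $s\in\R$, $1\le p,q\le\infty$ and
$\sigma=d|1/p-1/2|$. Put $\mathcal A=e^{i\theta}\Aa$,
$Y=L^q(0,\infty;\dot B^s_{p,q}(A))$ and
\[
u(t)=e^{-t\mathcal A}u_0+\int_0^te^{-(t-\tau)\mathcal A}f(\tau)\,d\tau .
\]
Then, with $C$ independent of $\Omega$ and $\theta$,
\begin{equation}\label{max}
\|\partial_tu\|_Y+\|\Aa u\|_Y
\le\frac{C}{(\cos\theta)^{\sigma+\frac1q}}
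\|u_0\|_{\dot B^{s+\alpha-\frac\alpha q}_{p,q}}
+\frac{C}{(\cos\theta)^{\sigma+1}}\|f\|_Y .
\end{equation}
Any constant in front of $\|f\|_Y$ that is valid for all $\Omega$ is at least
$C^{-1}(\cos\theta)^{-\sigma-1}$.
\end{thm}

All four theorems come from a two-sided estimate for one dyadic frequency
(Lemma \ref{lem:main}). For the upper bound we use finite propagation speed in
the usual way, and sum over the spatial scales by an inequality for chains of
dyadic cubes. For the lower bound we build a spherical cavity which leaks
slowly, so that a wave starting inside it fills a whole ball of radius $R$ at
time $R$. The leaking wall is then approximated by small holes.

Sections 2 and 3 contain the two halves of Lemma \ref{lem:main}. The theorems
are proved in Sections 4--6. Section 7 treats the inhomogeneous Besov spaces,
where the fractional case was left open in \cite{Iw}.

Let us fix some notation. Functions on $\Omega$ are extended by zero, and
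$\|\cdot\|_p$ is the $L^p$ norm. We write $\mathcal D_k$ for the dyadic cubes of
side $2^k$, and $Q^*$ for the cube concentric with $Q$ and six times as large.
The Hardy--Littlewood maximal operator is $M$, and $M_2g=(M|g|^2)^{1/2}$.
Constants never depend on $\Omega$. Operators act on $L^\infty$ by
transposition, and $F(\sA)$ has the same norm from $L^{p_1}$ to $L^{p_2}$ as
from $L^{p_2'}$ to $L^{p_1'}$.

\section{Preliminary}

The basic estimate is the following.

\begin{lem}\label{lem:main}
Let $1\le p_1\le p_2\le\infty$. For every continuous $F$ supported in $[1/2,2]$,
\begin{equation}\label{main}
C^{-1}\|F\|_{\Lambda^\sigma_\infty}
\le\sup_\Omega\|F(\sA)\|_{L^{p_1}\to L^{p_2}}
\le C\|F\|_{\Lambda^\sigma_{p_*}} .
\end{equation}
The first inequality remains true if the supremum is restricted to bounded
$\Omega$.
\end{lem}

A dilation gives
\begin{equation}\label{scale}
\big\|(m\phi_j)(\sqrt{A_\Omega})\big\|_{L^{p_1}\to L^{p_2}}
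=2^{\nu j}\big\|m_j(\sqrt{A_{2^j\Omega}})\big\|_{L^{p_1}\to L^{p_2}},
\end{equation}
so the lemma applies at every frequency. In particular, the operators
$\phi_j(\sA)$ are uniformly bounded in $L^p$, $1\le p\le\infty$, as is well
known \cite{DOS,IMT2}.

We recall three standard facts. First, for an integer $n>\sigma>0$, the space
$\Lambda^\sigma_r$ is the real interpolation space $(C^0,C^n)_{\sigma/n,r}$
(see \cite{Tri}). Hence multiplication by $C_0^\infty$ functions and smooth
changes of variables on compact sets are bounded in $\Lambda^\sigma_r$, and
\begin{equation}\label{interp}
\|F\|_{\Lambda^\sigma_r}\le C\|F\|_\infty^{1-\sigma/n}\|F\|_{C^n}^{\sigma/n}.
\end{equation}
Second, the kernel of $e^{-tA}$ lies between $0$ and the heat kernel of $\R^d$.
Therefore, with $h_j(x)=2^{jd}e^{-|2^jx|^2/8}$,
\begin{equation}\label{heat}
\sup_Q|e^{-4^{-j}A}f|\le C(h_j*|f|)(x)\le CMf(x),
\qquad x\in Q\in\mathcal D_{-j}.
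\end{equation}
Third, $\cos(t\sA)$ enlarges supports by at most $|t|$ (see \cite{Sik} and
\cite[Section 2.1]{COSY}). Let $G$ be an even Schwartz function whose Fourier
transform is supported in $[-2^{k+1},2^{k+1}]$. By Fourier inversion,
$G(2^{-j}\sA)$ enlarges supports by at most $2^{k-j+1}$, and so
\begin{equation}\label{fs}
|\langle G(2^{-j}\sA)f,g\rangle|
\le\|G\|_\infty\sum_{Q\in\mathcal D_{k-j}}\|f\|_{L^2(Q)}\|g\|_{L^2(Q^*)}.
\end{equation}

The triangle inequality in $k$ would lead from \eqref{fs} to the space
$\Lambda^\sigma_1$. The next lemma improves $\ell^1$ to $\ell^p$.

\begin{lem}\label{lem:chain}
Let $1\le p<2$, $l\in\Z$ and $a_k\ge0$ for $k\ge l$. Then
\begin{equation}\label{chain}
\begin{split}
\sum_{k\ge l}a_k\sum_{Q\in\mathcal D_k}|Q|^{\frac12-\frac1p}
&\|f\|_{L^2(Q)}\|g\|_{L^2(Q^*)}\\
&\le C\|\{a_k\}\|_{\ell^p}
\Big(\sum_{Q\in\mathcal D_l}\|f\|_{L^2(Q)}^p\Big)^{\frac1p}\|g\|_{p'},
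\end{split}
\end{equation}
where $C$ depends only on $d$ and $p$.
\end{lem}

\pf{Proof}
Replacing $a_k$ by $\sum_{i\ge k}2^{-(i-k)/4}a_i$, normalizing, and using
monotone convergence, we may suppose that $k$ runs over a finite range
$l\le k\le k_1$, and that
\[
a_k>0,\qquad a_{k+1}\le2^{1/4}a_k,\qquad \sum_ka_k^p\le1 .
\]
Only cubes from these generations are considered below. We write $a_Q=a_k$ for
$Q\in\mathcal D_k$. Since $\|g\|_{L^2(Q^*)}\le C|Q|^{1/2}\inf_QM_2g$, the left
side of \eqref{chain} is at most $C\int wM_2g$, where
\[
w=\sum_Qa_Q|Q|^{-\frac1p}\|f\|_{L^2(Q)}1_Q .
\]
As $p'>2$, the operator $M_2$ is bounded in $L^{p'}$. It remains to estimate
$\|w\|_p$.

For $n\in\Z$, let $\mathcal Q_n$ be the family of cubes with
$2^n<\|f\|_{L^2(Q)}^2\le2^{n+1}$. A member of $\mathcal Q_n$ cannot contain two
disjoint members of $\mathcal Q_n$. Hence the members of $\mathcal Q_n$ inside a
given maximal one are totally ordered by inclusion. We call such a family $\pi$
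a chain, and put $n(\pi)=n$. The maximal members $Q$ of $\mathcal Q_n$ are
disjoint, and each satisfies
\[
\sum_{Q'\in\mathcal D_l,\ Q'\subset Q}
\min\{1,2^{-n}\|f\|_{L^2(Q')}^2\}\ge1 .
\]
Since $0<p/2<1$, it follows that
\begin{equation}\label{count}
\sum_\pi2^{\frac p2n(\pi)}
\le\sum_{Q'\in\mathcal D_l}\sum_{n\in\Z}2^{\frac p2n}
\min\{1,2^{-n}\|f\|_{L^2(Q')}^2\}
\le C\sum_{Q'\in\mathcal D_l}\|f\|_{L^2(Q')}^p .
\end{equation}

For $Q\in\pi$, let $t_Q$ be the sum of $a_{Q'}^p$ over all $Q'\in\pi$ with
$Q'\supset Q$. Fix a point $x$. For each chain $\pi$ having a cube that contains
$x$, let $Q_\pi$ be the smallest such cube. The sequence $a_k2^{-kd/p}$
decreases geometrically, so that
\[
w(x)\le C\sum_\pi2^{\frac12n(\pi)}a_{Q_\pi}|Q_\pi|^{-\frac1p}.
\]
Each generation has just one cube containing $x$, and this cube belongs to at
most one chain. Thus $\sum_\pi t_{Q_\pi}\le\sum_ka_k^p\le1$, and the H\"older
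inequality yields
\[
w(x)^p\le C\sum_\pi2^{\frac p2n(\pi)}
\sum_{Q\in\pi}a_Q^p\,t_Q^{1-p}\,\frac{1_Q(x)}{|Q|}.
\]
Along a chain, the numbers $t_Q\le1$ are the partial sums of the $a_Q^p$. Hence
\[
\sum_{Q\in\pi}a_Q^p\,t_Q^{1-p}\le\int_0^1t^{1-p}\,dt=\frac1{2-p}.
\]
We integrate in $x$ and apply \eqref{count} to finish the proof. \qed

\pf{Proof of the second inequality of \eqref{main}}
If $p_1\le2\le p_2$, we write $F(\sA)=e^{-A}\big(e^{2A}F(\sA)\big)e^{-A}$ and use
the Gaussian bound together with the spectral theorem. Otherwise, by duality, we
may suppose that $p_1\le p_2=p<2$, so that $p_*=p$. Put
$G(\lambda)=e^{\lambda^2}F(|\lambda|)$ and $a_k=2^{\sigma k}\|P_kG\|_\infty$.
Then $\|\{a_k\}\|_{\ell^p}\le C\|F\|_{\Lambda^\sigma_p}$ and
\[
F(\sA)=\sum_{k\ge0}(P_kG)(\sA)\,e^{-A}.
\]
For $Q\in\mathcal D_k$ we have $2^{-\sigma k}=|Q|^{1/2-1/p}$. By \eqref{fs} and
Lemma \ref{lem:chain} with $l=0$,
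\[
|\langle F(\sA)f,g\rangle|\le C\|F\|_{\Lambda^\sigma_p}
\Big(\sum_{Q\in\mathcal D_0}\|e^{-A}f\|_{L^2(Q)}^p\Big)^{\frac1p}\|g\|_{p'} .
\]
By \eqref{heat} and the Young inequality, the middle factor is at most
$C\|h_0*|f|\|_p\le C\|f\|_{p_1}$. \qed

\section{Proof of the lower bound in Lemma \ref{lem:main}}

The first inequality of \eqref{main} follows from the next proposition with
$p=p_2$ when $p_1\le2$, and then by duality when $p_1>2$.

\begin{prop}\label{prop:low}
Let $1\le p\le\infty$ and $\sigma=d\max\{1/p-1/2,0\}$. Let $F$ be continuous and
supported in $[1/2,2]$. Suppose that
\begin{equation}\label{test}
|\langle F(\sA)f,g\rangle|
\le N\,(\|f\|_1+\|f\|_\infty)\,\|g\|_\infty\,|\{g\ne0\}|^{\frac1{p'}}
\end{equation}
for all bounded open sets $\Omega$ and all $f,g\in L^\infty(\Omega)$. Then
$\|F\|_{\Lambda^\sigma_\infty}\le CN$.
\end{prop}

We shall pass from \eqref{test} to the same inequality for a limit operator, in
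the spirit of transplantation theorems \cite{KST}. The limit is supplied by the
following theorem of Dal Maso and Mosco, which extends an example of Cioranescu
and Murat \cite{CM}. An explicit construction is given in \cite{DMa}. This is
the only place where $d\ge2$ is needed.

\begin{lem}[\cite{DMo,DMa}]\label{lem:holes}
Let $D\subset\R^d$ be bounded and open, and let $\mu$ be a non-negative Radon
measure on $D$ which vanishes on sets of capacity zero. Let $H$ be the operator
in $L^2(D)$ associated with the form $\int|\nabla u|^2dx+\int|u|^2d\mu$ on
$H_0^1(D)\cap L^2(\mu)$. Then there are open sets $\Omega_n\subset D$ such that,
for every $f\in L^2(D)$, the functions $A_{\Omega_n}^{-1}(f|_{\Omega_n})$,
extended by zero, converge to $H^{-1}f$ in $L^2(D)$.
\end{lem}

\pf{Proof of Proposition \ref{prop:low}}
Given $\lambda\in[1/2,2]$, take for $\Omega$ the ball whose first eigenvalue is
$\lambda^2$, and for $f=g$ its first eigenfunction. This gives
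\begin{equation}\label{sup}
\|F\|_\infty\le CN,
\end{equation}
and settles the case $p\ge2$. From now on $p<2$.

\medskip\noindent{\it Step 1: reduction to a half-line.}
Let $a,\gamma>0$ and $D=\{|x|>2d\}$. On $D$ we have
\[
V(x):=\frac1{16}-\frac{(d-1)(d-3)}{4|x|^2}\ge0 .
\]
Let $H$ be the operator in $L^2(D)$ associated with the form
\[
\int_D(|\nabla u|^2+V|u|^2)\,dx+\gamma\int_{|x|=2d+a}|u|^2\,dS,
\qquad u\in H^1_0(D),
\]
and define $H_n$ in the same way on $D_n=D\cap\{|x|<n\}$.

The function $t\mapsto F(t^{-1/2})$ is continuous on $[0,\infty)$ and vanishes
near $0$. Continuous functions preserve strong convergence of uniformly bounded
self-adjoint operators. Hence Lemma \ref{lem:holes} shows that \eqref{test}
holds with $H_n$ in place of $A$. Next, $(1+H_n)^{-1}f$ is the projection of
$(1+H)^{-1}f$ onto $H_0^1(D_n)$ with respect to the form of $1+H$, and the union
of these subspaces is dense in $H_0^1(D)$. Thus the resolvents converge
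strongly, and \eqref{test} holds for $H$ and all bounded $f,g$ with bounded
support.

With a suitable constant $c_d$, the map
\[
Uv(x)=c_d|x|^{-\frac{d-1}2}v(|x|-2d)
\]
is unitary from $L^2(0,\infty)$ onto the radial subspace of $L^2(D)$, which
reduces $H$. By the choice of $V$,
\[
U^*HU=L+\frac1{16},\qquad L=-\frac{d^2}{dr^2}+\gamma\delta_a ,
\]
where $L$ has the Dirichlet condition at $r=0$ and the jump condition
$v'(a+)-v'(a-)=\gamma v(a)$. Put
\[
\Psi(\xi)=F\big(\sqrt{\xi^2+1/16}\,\big),\qquad
G(\xi)=\Psi(\xi)\,\frac{1-\cos(\xi/2)}{\xi}.
\]
The function $G$ is odd and supported in $\sqrt3/4\le|\xi|\le2$, and the last
factor does not vanish there. Therefore
$\|F\|_{\Lambda^\sigma_\infty}\le C\|G\|_{\Lambda^\sigma_\infty}$, and it
suffices to show that
\begin{equation}\label{goal}
|P_kG(\xi_0)|\le CN2^{-\sigma k},\qquad k\ge0,\quad\xi_0\ge0 .
\end{equation}
If $k\le4$ or $\xi_0\notin[1/4,3]$, this follows from \eqref{sup} and the rapid
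decay of the kernel of $P_k$. So let $R=2^k\ge32$ and $\xi_0\in[1/4,3]$. We
choose
\begin{equation}\label{tune}
a=\frac{\pi-R^{-1/2}}{\xi_0}\in\Big(\frac12,4\pi\Big),\qquad
\gamma=\xi_0\cot(R^{-1/2})\le3R^{1/2}.
\end{equation}

\medskip\noindent{\it Step 2: an identity for the outgoing wave.}
For $\xi>0$, the solution of $Lu=\xi^2u$ which equals $\sin\xi r$ on $(0,a)$ is
given for $r>a$ by $u(r,\xi)=\im\big(J(\xi)e^{i\xi r}\big)$, where
\begin{equation}\label{jost}
J(\xi)=1+\frac\gamma2\int_0^{2a}e^{-i\xi y}\,dy
=e^{-i\xi a}\Big(\cos\xi a+\frac\gamma\xi\sin\xi a+i\sin\xi a\Big).
\end{equation}
The last expression shows that $J$ has no positive zeros. It also shows, by
\eqref{tune}, that
\begin{equation}\label{small}
|J(\xi_0)|=\sin(R^{-1/2})\le R^{-1/2}.
\end{equation}
For $r'<a<r$, the Green function of $L$ at $\xi^2+i0$ is
$\sin(\xi r')e^{i\xi r}/(\xi\overline{J(\xi)})$. Its imaginary part is
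$\sin(\xi r')u(r,\xi)/(\xi|J(\xi)|^2)$. Let $f_0=1_{(0,1/2)}$ and
$v=\Psi(\sqrt L)f_0$. Stone's formula gives
\[
v(r)=\frac2\pi\int_0^\infty G(\xi)\,\frac{u(r,\xi)}{|J(\xi)|^2}\,d\xi,
\qquad r>a .
\]
By the first expression in \eqref{jost}, for $r>a$,
\[
u(r,\xi)+\frac\gamma2\int_0^{2a}u(r+y,\xi)\,dy
=\im\big(J(\xi)\overline{J(\xi)}e^{i\xi r}\big)=|J(\xi)|^2\sin\xi r .
\]
Consequently,
\begin{equation}\label{ident}
v(r)+\frac\gamma2\int_0^{2a}v(r+y)\,dy
=\frac2\pi\int_0^\infty G(\xi)\sin\xi r\,d\xi,\qquad r>a .
\end{equation}

\medskip\noindent{\it Step 3: the test function.}
Let $h(r)=\phi_k(r)\sin\xi_0r$. It is supported in
$[R/2,2R]\subset(a,\infty)$. Since $G$ is odd, the integral of $h$ against the
right side of \eqref{ident} equals $P_kG(\xi_0)$. Hence
\[
P_kG(\xi_0)=\int_0^\infty v\,g_0\,dr=\langle F(\sqrt H)Uf_0,Ug_0\rangle,
\quad
g_0(r)=h(r)+\frac\gamma2\int_0^{2a}h(r-y)\,dy .
\]
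The function $g_0$ is supported in $[R/2,3R]$. We have
$|\phi_k(r-y)-\phi_k(r)|\le C/R$ for $0\le y\le2a$. By \eqref{tune},
\eqref{jost} and \eqref{small}, it follows that
\[
|g_0(r)|\le\phi_k(r)\big|\im\big(J(\xi_0)e^{i\xi_0r}\big)\big|
+\frac{C\gamma}R\le CR^{-1/2}.
\]
So $\|Ug_0\|_\infty\le CR^{-d/2}$ and $|\{Ug_0\ne0\}|\le CR^d$, while
$\|Uf_0\|_1+\|Uf_0\|_\infty\le C$. The inequality \eqref{test} for $H$ now gives
\[
|P_kG(\xi_0)|\le CNR^{-\frac d2+\frac d{p'}}=CNR^{-\sigma},
\]
which is \eqref{goal}. \qed

\section{Proofs of Theorems \ref{thm:semi} and \ref{thm:besov}}

We prove Theorem \ref{thm:besov} first.

\pf{Proof of the second inequality of \eqref{besov}}
By Lemma \ref{lem:main} and \eqref{scale},
\begin{equation}\label{block}
2^{s_2j}\|(m\Phi_j)(\sA)\phi_j(\sA)f\|_{p_2}
\le C\Big(\sum_{|i-j|\le1}2^{\beta i}\|m_i\|_{\Lambda^\sigma_{p_*}}\Big)
2^{s_1j}\|\phi_j(\sA)f\|_{p_1}.
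\end{equation}
When the last member of \eqref{besov} is finite, the series defining $m(\sA)f$
therefore converges in $\mathcal Z_0'(\Omega)$, and
$\phi_j(\sA)m(\sA)f=(m\Phi_j)(\sA)\phi_j(\sA)f$. We take the $\ell^{q_2}$ norm
in \eqref{block} and use the H\"older inequality. \qed

\pf{Proof of the first inequality of \eqref{besov}}
Let $\mathcal N$ be the supremum in \eqref{besov}. Take a finite set
$I\subset\Z$, and finite numbers $0\le b_j\le\|m_j\|_{\Lambda^\sigma_\infty}$
for $j\in I$. By Lemma \ref{lem:main} and \eqref{scale}, there are bounded open
sets $\Omega_j$ and functions $f_j$ on them such that
\[
\|f_j\|_{p_1}=1,\qquad
\big\|(m\phi_j)(\sqrt{A_{\Omega_j}})f_j\big\|_{p_2}\ge c\,2^{\nu j}b_j .
\]
After translations, the $\Omega_j$ have disjoint closures. Let $\Omega$ be their
union, so that $A$ is the direct sum of the $A_{\Omega_j}$. For $c_j\ge0$, put
\[
f=\sum_{j\in I}c_j2^{-s_1j}\phi_j(\sA)f_j .
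\]
This is a finite linear combination of eigenfunctions, and
$\|f\|_{\dot B^{s_1}_{p_1,q_1}}\le C\|\{c_j\}\|_{\ell^{q_1}}$. The restriction
of $\Phi_j(\sA)m(\sA)f$ to $\Omega_j$ is $c_j2^{-s_1j}(m\phi_j)(\sA)f_j$. Hence
\[
\|\{c_j2^{\beta j}b_j\}\|_{\ell^{q_2}}
\le C\|m(\sA)f\|_{\dot B^{s_2}_{p_2,q_2}}
\le C\mathcal N\|\{c_j\}\|_{\ell^{q_1}} .
\]
Optimizing in $\{c_j\}$, we obtain
$\|\{2^{\beta j}b_j\}\|_{\ell^\rho}\le C\mathcal N$, as required. \qed

\pf{Optimality of $p_*$}
We use a lacunary example of classical type (cf.\ \cite{BS}) on $\Omega=\R^d$.
For functions with spectrum in a fixed compact subset of $(0,\infty)$, the Besov
norms are equivalent to Lebesgue norms. By duality, we may therefore suppose
that $p_2=p_*=p<2$. For a large fixed $T$, put $T_i=T^i$ and
\[
F_n(\lambda)=\sum_{i=1}^nT_i^{-\sigma}\phi_0(\lambda)
\exp(-\sqrt{-1}\,T_i\lambda^2).
\]
For an integer $b>\sigma$ we have
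\[
2^{\sigma k}\|P_kF_n\|_\infty
\le C\sum_{i=1}^n\min\{(2^k/T_i)^\sigma,(T_i/2^k)^{b-\sigma}\},
\]
and hence $\|F_n\|_{\Lambda^\sigma_r}\le Cn^{1/r}$.

Let $\mathcal K_i$ be the inverse Fourier transform of
$\phi_0(|\xi|)\exp(-\sqrt{-1}\,T_i|\xi|^2)$. Its $L^2$ norm is a positive
constant, and $\|\mathcal K_i\|_\infty\le CT_i^{-d/2}$. Outside the shell
$E_i=\{T_i/2\le|x|\le5T_i\}$, integration by parts gives
$|\mathcal K_i(x)|\le C_b(T_i+|x|)^{-b}$ for every $b$. Thus
\[
\|\mathcal K_i\|_{L^p(E_i)}^p
\ge\|\mathcal K_i\|_{L^2(E_i)}^2\|\mathcal K_i\|_\infty^{p-2}
\ge cT_i^{\sigma p}.
\]
The shells are disjoint. Taking $\widehat f=\Phi_0(|\xi|)$, we find
$\|F_n(\sA)f\|_p\ge cn^{1/p}-C$. If $r>p$, this is not $O(n^{1/r})$. The proof
of Theorem \ref{thm:besov} is complete. \qed

For Theorem \ref{thm:semi} we need an elementary lower bound.

\begin{lem}\label{lem:osc}
Let $\sigma>0$ and $K\ge K_0>0$. If $\|F\|_\infty\le C_0$,
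$\|F''\|_\infty\le C_0K^2$ and $\|F'\|_\infty\ge K/C_0$, then
$\|F\|_{\Lambda^\sigma_\infty}\ge cK^\sigma$ with $c=c(\sigma,K_0,C_0)>0$.
\end{lem}

\pf{Proof}
The Bernstein inequality gives
$\|F'\|_\infty\le C\sum_k2^k\|P_kF\|_\infty$, and we have
$\|P_kF\|_\infty\le C\min\{1,K^22^{-2k}\}$. The terms with
$2^k\notin[K/B,BK]$ contribute at most $CK/B$. If $B$ is a large constant, one
of the remaining terms must satisfy $\|P_kF\|_\infty\ge c$. \qed

\pf{Proof of Theorem \ref{thm:semi}}
Let $m(\lambda)=e^{-z\lambda^\alpha}$, $\lambda_z=(\re z)^{-1/\alpha}$ and
$y=(\lambda/\lambda_z)^\alpha$. For $n\ge1$, the function
$(\lambda\partial_\lambda)^nm$ is $\alpha^nm$ times a polynomial in
$z\lambda^\alpha$ of degree $n$ without constant term. Since
$|z\lambda^\alpha|=y|z|/\re z$ and $|m|=e^{-y}$, we get
\begin{equation}\label{deriv}
|(\lambda\partial_\lambda)^nm(\lambda)|\le C_nK^n\min\{y,e^{-y/2}\}.
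\end{equation}
As $K\ge\alpha_0$, it follows from \eqref{interp} that
\begin{equation}\label{mj}
\|m_j\|_{\Lambda^\sigma_{p_*}}
\le CK^\sigma\exp\Big(-\frac12\Big(\frac{2^{j-1}}{\lambda_z}\Big)^\alpha\Big),
\end{equation}
which is also trivially true for $\sigma=0$. Under \eqref{adm}, the $\ell^\rho$
norm of $2^{\beta j}$ times the right side is at most
$CK^\sigma\lambda_z^\beta$, uniformly in $\alpha\ge\alpha_0$. Theorem
\ref{thm:besov} gives the upper bound in \eqref{semi}.

For the lower bound, let $F(\lambda)=\phi_0(\lambda)m(\lambda_z\lambda)$. Note
that $\phi_0(1)=1$ and $\phi_0'(1)=0$. Thus $|F(1)|=1/e$ and $|F'(1)|=K/e$,
while $\|F''\|_\infty\le CK^2$ by \eqref{deriv}. By Lemma \ref{lem:osc}, or
directly if $\sigma=0$,
\begin{equation}\label{Flow}
\|F\|_{\Lambda^\sigma_\infty}\ge cK^\sigma .
\end{equation}
Now $F(\lambda)=\phi_0(\lambda)\sum_jm_j(2^{-j}\lambda_z\lambda)$, where only
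the $j$ with $1/4\le2^j/\lambda_z\le4$ occur. For one of them,
$\|m_j\|_{\Lambda^\sigma_\infty}\ge cK^\sigma$, and \eqref{besov} gives the
lower bound in \eqref{semi}. Finally, $m(2^j)\to1$ as $j\to-\infty$. Hence the
first member of \eqref{besov} is infinite if \eqref{adm} fails. \qed

\section{Proof of Theorem \ref{thm:Lp}}

We use the following form of \cite[Theorem 3.1]{DOS}: if $n>d/2$ is an integer
and $1<r<\infty$, then $\|m(\sA)\|_{L^r\to L^r}\le C\sup_j\|m_j\|_{C^n}$. By the
Khintchine inequality, it implies that
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|\chi(2^{-j}\sA)f|^2\Big)^{\frac12}\Big\|_r\le C\|f\|_r,
\qquad\chi\in C_0^\infty((0,\infty)).
\end{equation}
In this section $f$ and $g$ are bounded and supported in sets of finite measure,
and we write $f_j=\Phi_j(\sA)f$ and $g_j=\Phi_j(\sA)g$. The next lemma combines
Lemma \ref{lem:chain} with an atomic decomposition. Its scheme, including the
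separation into short and long range terms, is taken from Heo, Nazarov and
Seeger \cite{HNS}.

\begin{lem}\label{lem:global}
Let $1<p<2$ and $\sigma=d(1/p-1/2)$. For $j\in\Z$ and $k\ge0$, let $G_{j,k}$ be
an even Schwartz function with Fourier transform supported in
$[-2^{k+1},2^{k+1}]$. Suppose that
$\sum_k(2^{\sigma k}\|G_{j,k}\|_\infty)^p\le1$ for every $j$. Then
\[
\sum_{j,k}|\langle G_{j,k}(2^{-j}\sA)f_j,g_j\rangle|\le C\|f\|_p\|g\|_{p'} .
\]
\end{lem}

\pf{Proof}
We may restrict the sum to $|j|\le j_0$. In the decomposition below, only cubes
$R\in\mathcal D_{-j}$ with $|j|\le j_0$ are used. For such a cube, put
\[
b_R=\frac1{|R|}\int_R|f_j|^2,\qquad
S_R=\Big(\sum_{R'\supset R}b_{R'}\Big)^{\frac12},\qquad
S(x)=\Big(\sum_{R\ni x}b_R\Big)^{\frac12}.
\]
Also put $\Gamma=(\sum_j|g_j|^2)^{1/2}$. We have
$f_j=e^{-4^{-j}A}\chi(2^{-j}\sA)f$ with
$\chi(\lambda)=e^{\lambda^2}\Phi_0(\lambda)$. By \eqref{heat}, the
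Fefferman--Stein maximal inequality and \eqref{LP},
\[
\|S\|_p\le C\|f\|_p,\qquad\|\Gamma\|_{p'}\le C\|g\|_{p'} .
\]
For $n\in\Z$, let $\mathcal W_n$ be the family of maximal cubes $R$ with
$S_R>2^n$. They are disjoint and contained in $\{S>2^n\}$, so that
\begin{equation}\label{W}
\sum_n\sum_{W\in\mathcal W_n}2^{np}|W|\le C\|f\|_p^p .
\end{equation}
For $W\in\mathcal W_n$, let $f_{j,n,W}$ be the restriction of $f_j$ to the union
of the cubes $R\in\mathcal D_{-j}$ with $R\subset W$ and $2^n<S_R\le2^{n+1}$.
For each $j$, these functions are supported in disjoint sets and add up to
$f_j$. At any point $x$, the sum of $b_R$ over the cubes $R\ni x$ with
$S_R\le2^{n+1}$ is at most $4^{n+1}$. Integrating over $W$, we get
\begin{equation}\label{atom}
\sum_j\|f_{j,n,W}\|_2^2\le4^{n+1}|W| .
\end{equation}
If $f_{j,n,W}\ne0$, then $W\in\mathcal D_{l-j}$ for some $l\ge0$. We treat
$k\le l$ and $k>l$ separately.

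For $k\le l$, the function $G_{j,k}(2^{-j}\sA)f_{j,n,W}$ is supported in $W^*$.
Moreover $\sum_k\|G_{j,k}\|_\infty\le C$. By \eqref{atom} and the Schwarz
inequality in $j$, these terms contribute at most
\[
C\sum_n\sum_{W\in\mathcal W_n}2^n|W|^{\frac12}\|\Gamma\|_{L^2(W^*)}
\le C\int\sum_n2^n1_{\{S>2^n\}}M_2\Gamma\,dx
\le C\|S\|_p\|\Gamma\|_{p'} .
\]

For $k>l$, let $h_{j,l}$ be the sum of $f_{j,n,W}$ over all $n$ and all
$W\in\mathcal W_n\cap\mathcal D_{l-j}$. For $Q\in\mathcal D_{k-j}$ we have
$2^{-\sigma k}=2^{-\sigma j}|Q|^{1/2-1/p}$. Hence \eqref{fs} and Lemma
\ref{lem:chain} give
\begin{align*}
\sum_{k>l}|\langle G_{j,k}(2^{-j}\sA)h_{j,l},g_j\rangle|
&\le C2^{-\sigma j}
\Big(\sum_{W\in\mathcal D_{l-j}}\|h_{j,l}\|_{L^2(W)}^p\Big)^{\frac1p}
\|g_j\|_{p'}\\
&\le C2^{-\sigma l}
\Big(\sum_n\sum_{W\in\mathcal W_n\cap\mathcal D_{l-j}}2^{np}|W|\Big)^{\frac1p}
\|g_j\|_{p'} .
\end{align*}
The second step uses \eqref{atom}, $p\le2$, and the identity
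$2^{-\sigma jp}|W|^{p/2}=2^{-\sigma lp}|W|$. Since $p'\ge2$, we have
$\sum_j\|g_j\|_{p'}^{p'}\le\|\Gamma\|_{p'}^{p'}$. By the H\"older inequality and
\eqref{W}, the sum over $j$ is at most $C2^{-\sigma l}\|f\|_p\|g\|_{p'}$. This
is summable over $l\ge0$. \qed

\pf{Proof of (i)}
Let $G_{j,k}=P_k[m_j(|\cdot|)]$. Since $0$ is not an eigenvalue of $A$,
\[
\langle m(\sA)f,g\rangle
=\sum_j\sum_k\langle G_{j,k}(2^{-j}\sA)f_j,g_j\rangle ,
\]
and Lemma \ref{lem:global} gives the estimate. The functions $F_n$ of Section 4
show that $\Lambda^\sigma_p$ cannot be replaced by $\Lambda^\sigma_r$ with
$r>p$. \qed

\pf{Proof of (ii)}
For the upper bound we use Bourgain's summation argument \cite{Bo}. Suppose that
$\sup_j\|m_j\|_{\Lambda^\sigma_\infty}\le1$, so that
$\|G_{j,k}\|_\infty\le C2^{-\sigma k}$. Put
\[
I_k=\sum_j|\langle G_{j,k}(2^{-j}\sA)f_j,g_j\rangle| ,
\]
and fix $r\in(1,p)$. Lemma \ref{lem:global} with the exponent $r$ and a single
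$k$, and the spectral theorem, give respectively
\[
I_k\le C2^{kd(\frac1r-\frac1p)}\|f\|_r\|g\|_{r'},\qquad
I_k\le C2^{-kd(\frac1p-\frac12)}\|f\|_2\|g\|_2 .
\]
Let $|f|\le1_E$, $|g|\le1_{E'}$ and $x_k=2^{kd}|E|/|E'|$. Then
\[
\sum_kI_k\le C|E|^{\frac1p}|E'|^{\frac1{p'}}
\sum_k\min\big\{x_k^{\frac1r-\frac1p},x_k^{\frac12-\frac1p}\big\}
\le C|E|^{\frac1p}|E'|^{\frac1{p'}} .
\]
This is the boundedness from $L^{p,1}$ to $L^{p,\infty}$.

Conversely, let $\mathcal N$ be the supremum over $\Omega$ in (ii). By dilation,
it does not change when $m$ is replaced by $m(2^j\cdot)$. Since $\phi_0(\sA)$ is
bounded in $L^1$ and in $L^\infty$, we have
$\|\phi_0(\sA)f\|_{L^{p,1}}\le C(\|f\|_1+\|f\|_\infty)$. Therefore $F=m_j$
satisfies \eqref{test} with $N=C\mathcal N$, and Proposition \ref{prop:low}
gives $\|m_j\|_{\Lambda^\sigma_\infty}\le C\mathcal N$. \qed

\section{Proof of Theorem \ref{thm:max}}

\pf{Proof of \eqref{max}}
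We argue as in \cite{Iw}, keeping track of $\theta$. By Lemma \ref{lem:main},
\eqref{scale}, and \eqref{mj} with $z=te^{i\theta}$,
\[
\|\Aa e^{-t\mathcal A}\phi_j(\sA)v\|_p\le\kappa_j(t)\|\phi_j(\sA)v\|_p,
\qquad
\kappa_j(t)=\frac{C2^{\alpha j}}{(\cos\theta)^\sigma}
e^{-ct2^{\alpha j}\cos\theta}.
\]
For $1\le r\le\infty$, the norm of $\kappa_j$ in $L^r(0,\infty)$ is at most
$C(\cos\theta)^{-\sigma-1/r}2^{\alpha j(1-1/r)}$. We use $r=q$ for the term with
$u_0$. For the term with $f$, we use $r=1$ and the Young inequality in $t$.
Multiplying by $2^{sj}$ and taking the $\ell^q$ norm, we obtain the bound for
$\Aa u$. The bound for $\partial_tu=f-\mathcal Au$ follows. \qed

\pf{Proof of the optimality}
Suppose that $\|\Aa u\|_Y\le\mathcal N\|f\|_Y$ for all $\Omega$ when $u_0=0$.
Let $\Omega$ be bounded, let $v$ be a finite linear combination of
eigenfunctions, and take $f(t)=1_{(0,T)}(t)e^{-it\sin\theta}v$. For $t<T$,
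\[
u(t)=(\mathcal A-i\sin\theta)^{-1}
\big(e^{-it\sin\theta}v-e^{-t\mathcal A}v\big),
\]
and the term with $e^{-t\mathcal A}v$ decays exponentially. Letting
$T\to\infty$, we get
\[
\|m(\sA)v\|_{\dot B^s_{p,q}}\le\mathcal N\|v\|_{\dot B^s_{p,q}},\qquad
m(\lambda)=\frac{\lambda^\alpha}{e^{i\theta}\lambda^\alpha-i\sin\theta}.
\]
Only such $\Omega$ and $v$ were used to prove the first inequality of
\eqref{besov}. Hence $\|m_0\|_{\Lambda^\sigma_\infty}\le C\mathcal N$.

Put $K=1/\cos\theta$ and $F=m_0/K$. The denominator of $m$ has real part
$\lambda^\alpha\cos\theta$, so that $\|F\|_\infty\le C$ and
$\|F''\|_\infty\le CK^2$. Moreover $F(1)=1$ and $|F'(1)|=\alpha|\sin\theta|K$.
We conclude that $\|F\|_{\Lambda^\sigma_\infty}\ge cK^\sigma$. This follows from
Lemma \ref{lem:osc} if $\sigma>0$ and $|\theta|\ge\pi/4$, and from $F(1)=1$
otherwise. Thus $\mathcal N\ge cK^{\sigma+1}$. \qed

\section{Results for the Lebesgue and inhomogeneous Besov spaces}

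Take $\psi\in C_0^\infty(\R)$ with
$\psi(\lambda^2)+\sum_{j\ge1}\phi_j(\lambda)=1$ for $\lambda\ge0$. The
inhomogeneous space $B^s_{p,q}(A)$ of \cite{IMT} has the norm
\[
\|f\|_{B^s_{p,q}}=\|\psi(A)f\|_p
+\big\|\{2^{sj}\|\phi_j(\sA)f\|_p\}_{j\ge1}\big\|_{\ell^q}.
\]
In \cite[Section 7]{Iw} only $\alpha=2$ is treated, because
$e^{-t\lambda^{\alpha/2}}$ need not be smooth at $\lambda=0$. Boundedness for
real $t$ can also be reached through the abstract theory of fractional powers.
The point of the next theorem is the dependence on $z$ and $\alpha$.

\begin{thm}\label{thm:inhom}
Let $\alpha$, $z$, $K$ and the indices be as in Theorem \ref{thm:semi}.\\
{\rm (i)} For all $1\le p_1\le p_2\le\infty$,
\[
\sup_\Omega\big\|e^{-z\Aa}\big\|_{L^{p_1}\to L^{p_2}}
\simeq K^\sigma(\re z)^{-\frac\nu\alpha}.
\]
{\rm (ii)} If \eqref{adm} holds, then
\[
\big\|e^{-z\Aa}f\big\|_{B^{s_2}_{p_2,q_2}}
\le CK^\sigma\big((\re z)^{-\frac\nu\alpha}+(\re z)^{-\frac\beta\alpha}\big)
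\|f\|_{B^{s_1}_{p_1,q_1}} .
\]
The constants are independent of $\Omega$, $z$ and $\alpha\ge\alpha_0$.
\end{thm}

\pf{Proof}
(i) Dilating $\Omega$, we may suppose that $\re z=1$. Let
$m(\lambda)=e^{-z\lambda^\alpha}$. The lower bound follows from \eqref{Flow},
Lemma \ref{lem:main} and the boundedness of $\phi_0(\sA)$.

If $p_1<p_2$, then $\nu>0$, and the upper bound is obtained by summing
\eqref{scale} over $j$ with the help of \eqref{main} and \eqref{mj}. The case
$p_1=p_2=2$ is clear. In the remaining case $p_1=p_2\ne2$ we have $\sigma>0$.
Since $e^{-A}$ is a contraction in $L^{p_1}$, it is enough to show that
$\sum_j\|\widetilde m_j\|_{\Lambda^\sigma_{p_*}}\le CK^\sigma$ for
$\widetilde m=m-e^{-\lambda^2}$.

The terms with $j\ge-1$ are controlled by \eqref{mj}. For $j\le-2$, fix an
integer $n>\sigma$ and put $\delta=\min\{\alpha_0,2\}$. By \eqref{deriv} and
$|m-1|\le|z|\lambda^\alpha\le CK\lambda^\alpha$, we have
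$\|\widetilde m_j\|_{C^n}\le CK^n2^{\delta j}$. Also
$\|\widetilde m_j\|_\infty\le2$. Then \eqref{interp} gives
$\|\widetilde m_j\|_{\Lambda^\sigma_{p_*}}\le CK^\sigma2^{\delta\sigma j/n}$,
which is summable over $j\le-2$.

(ii) Apply (i) to $\psi(A)f$, and apply \eqref{block} and \eqref{mj} to the
terms with $j\ge1$. \qed

\end{document}
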